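\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newcommand{\op}{\operatorname}

\begin{document}

\title{Quantum dislocation vs. classical displacement:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Charles and Polterovich that dislocating a quantized classical state costs at least a symplectic displacement energy. The proof combines the triangle inequality for the trace norm with the Bochner--Kodaira identity, and uses no Bergman kernel expansion. It also weakens the hypothesis on the fidelity from $o(\hbar^n)$ to $o(1)$ and requires fewer derivatives.
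\end{abstract}

\tableofcontents

\section{Introduction and main results}

Charles and Polterovich \cite{CP} discovered that Hofer's displacement energy \cite{Hofer} imposes a speed limit in Berezin--Toeplitz quantization: a quantized Hamiltonian can make a quantized density almost orthogonal to itself only if the classical flow displaces the superlevel sets of that density. This note derives their theorem from one inequality between quantum and classical overlaps. Every semiclassical estimate that we use is proved below, starting from the Hodge theorem and the Bochner--Kodaira identity.

\subsection{The setting}

Let $(M^{2n},\omega)$ be a closed K\"ahler manifold with volume $\mu=\omega^n/n!$, and let $L$ be a Hermitian holomorphic line bundle of curvature $-i\omega$. For a large integer $k$ put $\hbar=1/k$. Write $\Hilb_\hbar$ for the space of holomorphic sections of $L^k$, and $\Pi$ for the $L_2$-orthogonal projection onto it. The {\it Toeplitz operator} of a real continuous function $f$ acts on $\Hilb_\hbar$ by $T_\hbar(f)s=\Pi(fs)$. The {\it Rawnsley function} $R_\hbar$ and the rank one {\it coherent state projectors} $P_{x,\hbar}$ are determined by
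\begin{equation}\label{eq-coh}
|s(x)|^2=R_\hbar(x)\langle P_{x,\hbar}s,s\rangle,\qquad s\in\Hilb_\hbar,\ x\in M.
\end{equation}
For an integrable function $u$ put
$$Q_\hbar(u)=\int_M u(x)P_{x,\hbar}\,d\mu(x).$$
If $u$ is a probability density, $Q_\hbar(u)$ is a {\it state}, that is, a positive operator of trace one. It quantizes the classical state $u\,d\mu$. The {\it fidelity} of two states is $\Phi(\theta,\sigma)=\|\sqrt\theta\sqrt\sigma\|_{tr}$.

A smooth Hamiltonian $f_t$, $t\in[0,1]$, generates a flow $\phi_t$ on $M$. Its quantization $F_t=T_\hbar(f_t)$ generates the Schr\"odinger flow
$$\dot U(t)=-\tfrac{i}{\hbar}F_tU(t),\qquad U(0)=\op{id}.$$
We abbreviate $\phi=\phi_1$ and $U=U(1)$. With $|\cdot|_p$ denoting the $\Cl^p$-norm, the energies of the two flows are
$$\ell_{cl}(f)=\int_0^1|f_t|_0\,dt,\qquad \ell_q(F)=\int_0^1\|F_t\|_{op}\,dt.$$
The Schr\"odinger flow {\it $a$-dislocates} a state $\theta$ if $\Phi(\theta,U\theta U^*)\le a$. The Hamiltonian flow {\it displaces} $X\subset M$ if $\phi(X)\cap X=\emptyset$. The {\it displacement energy} $e_M(X)$ is the infimum of $\ell_{cl}$ over such flows.

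Throughout, $C$ denotes positive constants depending only on $M$ and $L$ with their metrics. Any further dependence is shown in brackets.

\subsection{From dislocation to displacement}

\begin{thm}\label{thm-main}
Let $u$ be a probability density of class $\Cl^1$, and let $K,\lambda>0$. There exist $a,\hbar_0>0$ with the following property. Suppose that $\hbar\le\hbar_0$, that $\sup_t|f_t|_2\le K$, and that the Schr\"odinger flow of $F_t=T_\hbar(f_t)$ $a$-dislocates $Q_\hbar(u)$. Then the flow of $f_t$ displaces $\{u\ge\lambda\}$, and
$$\ell_q(F)\ge e_M(\{u\ge\lambda\})-CK\hbar.$$
\end{thm}

The constants depend on the Hamiltonian only through $K$, so the theorem applies to $\hbar$-dependent families.

\begin{cor}\label{cor-main}
Let $u$ be a probability density of class $\Cl^1$, and let the Hamiltonians $f_{t,\hbar}$ be uniformly bounded in $\Cl^2$. Assume that the Schr\"odinger flow of $F_{t,\hbar}=T_\hbar(f_{t,\hbar})$ $o(1)$-dislocates $Q_\hbar(u)$. Then for each $\lambda>0$ and all small enough $\hbar$, the flow of $f_{t,\hbar}$ displaces $\{u>\lambda\}$, and
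$$\ell_q(F_\hbar)\ge e_M(\{u>\lambda\})+\bigo(\hbar).$$
\end{cor}

This contains \cite[Theorem 1.1]{CP}, which has the same conclusion and assumes a $\Cl^3$ density, Hamiltonians bounded in $\Cl^4$, and $o(\hbar^n)$-dislocation.

\begin{rem}
The threshold $a$ cannot be independent of $K$. If the support of $u$ occupies less than half of the volume, then for any fixed $a>0$ and small $\hbar$ one can $a$-dislocate $Q_\hbar(u)$ with arbitrarily small energy by an $\hbar$-independent Hamiltonian \cite[Theorem 1.9]{CP}. On the other hand, non-empty open sets have positive displacement energy \cite{Hofer,LM}.
\end{rem}

\subsection{Quantum overlap vs. classical overlap}

Theorem \ref{thm-main} follows in a few lines from the next inequality.

\begin{thm}\label{thm-overlap}
Let $u$ be a probability density of class $\Cl^1$, let $\theta=Q_\hbar(u)$, and let $\sup_t|f_t|_2\le K$. Then
$$\Phi(\theta,U\theta U^*)\ge\int_M\min(u,u\circ\phi^{-1})\,d\mu-C(u,K)\sqrt\hbar.$$
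\end{thm}

The proof in \cite[Section 3]{CP}, the only earlier one that we know, replaces fidelity by an auxiliary overlap built from the operator norm of a product, and compares it with a classical analogue. It needs three derivatives of the flow and of $R_\hbar$. It also needs the sharp remainder estimates for norms, products and commutators from \cite{CP-sharp}, which rest on the off-diagonal expansion of the Bergman kernel.

We make two simplifications. First, we subtract the two states instead of multiplying them. Since $Q_\hbar$ is a contraction from $L_1$ to the trace norm, the auxiliary overlaps and the product estimate are no longer needed. Second, we prove the commutator estimate by expanding the square of one $L_2$-norm (Lemma \ref{lem-comm}). Its remainder is $\bigo(\sqrt\hbar)$, which is weaker than the $\bigo(\hbar)$ of \cite{BMS,BMMP,CP-sharp}, but it suffices and it calls for only one derivative of the flow. We do not treat the small scale results of \cite[Section 7]{CP}.

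Several ingredients are borrowed. Lemma \ref{lem-comm} exploits the fact that H\"ormander's estimate is almost an equality for the forms $s\,\db f$ with $s$ holomorphic. This idea appears in Berndtsson's work on direct images \cite[Sections 2 and 4]{Ber}. The passage from commutators to dynamics is the usual proof of Egorov's theorem, as in \cite[Section 2.4]{CP}. In flat space, propagation estimates of order $\sqrt\hbar$ for Lipschitz forces are due to Golse and Paul \cite{GP}. A static relative of Theorem \ref{thm-overlap}, derived from the product estimate, is given in \cite[Section 2.3]{CP}.

\medskip
\noindent{\bf Organization of the paper:} Section \ref{sec-quant} establishes the commutator estimate and Egorov's theorem. Theorems \ref{thm-overlap} and \ref{thm-main} are deduced in Section \ref{sec-main}. Three known facts used on the way, labelled \eqref{R}, \eqref{G} and \eqref{F}, are reproved in Section \ref{sec-misc}.

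\section{Quantization}\label{sec-quant}

From now on $\hbar$ is small enough in terms of $M$ and $L$, and we drop it from $T_\hbar$, $Q_\hbar$, $R_\hbar$ and $\Hilb_\hbar$.

\subsection{Basic facts}

Hermitian products are linear in the first argument. We write $(\cdot,\cdot)$ for pointwise products, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for $L_2$-products and norms. At a point where $\omega=i\sum dz_j\wedge d\bar z_j$, the covectors $d\bar z_j$ are orthonormal. Our sign conventions are $i_{X_f}\omega=-df$ and $\{f,g\}=-dg(X_f)$. Writing $z_j=(x_j+iy_j)/\sqrt2$ at such a point, we find
\begin{equation}\label{eq-bracket}
\{f,g\}=\sum_j(f_{y_j}g_{x_j}-f_{x_j}g_{y_j})=2\op{Im}(\db f,\db g).
\end{equation}

The {\it Bochner--Kodaira identity} (see e.g. \cite[Section 2.2]{DS}) states that every smooth $\db$-closed $(0,1)$-form $\alpha$ with values in $L^k$ satisfies
\begin{equation}\label{BK}\tag{BK}
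\|\db^*\alpha\|^2=k\|\alpha\|^2+\|\nabla^{0,1}\alpha\|^2+\langle\op{Ric}\alpha,\alpha\rangle.
\end{equation}
Here $\nabla^{0,1}$ is the $(0,1)$-part of the covariant derivative, and $\op{Ric}$ is the Ricci endomorphism of $M$, which does not depend on $k$.

It implies {\it H\"ormander's estimate} \cite{Hor}: for every $\Cl^1$ section $v$ of $L^k$,
\begin{equation}\label{H}\tag{H}
\|v-\Pi v\|^2\le(\hbar+C\hbar^2)\|\db v\|^2.
\end{equation}
Indeed, by density we may take $v$ smooth. The Hodge theorem gives $v-\Pi v=\db^*\alpha$ with $\db\alpha=0$. By \eqref{BK},
$$\|\db^*\alpha\|^2=\langle\db v,\alpha\rangle\le(k-C)^{-1/2}\|\db v\|\,\|\db^*\alpha\|,$$
which is \eqref{H}.

We also use the leading term of the Rawnsley function \cite{Tian,Bouche} and the G\aa rding inequality \cite{BMS,CP-sharp}:
\begin{gather}
|(2\pi\hbar)^nR-1|_0\le C\sqrt\hbar,\label{R}\tag{R}\\
\|T(f)\|_{op}\ge|f|_0-C\hbar|f|_2.\label{G}\tag{G}
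\end{gather}
Both follow from \eqref{H} applied to a Gaussian, see Section \ref{subsec-peak}.

\subsection{Commutators}

\begin{lemma}\label{lem-comm}
For real functions $f\in\Cl^\infty(M)$ and $g\in\Cl^1(M)$,
$$\bigl\|\tfrac{i}{\hbar}[T(f),T(g)]+T(\{f,g\})\bigr\|_{op}\le C\sqrt\hbar\,|f|_2|g|_1.$$
\end{lemma}

\begin{proof}
The operator is Hermitian, so it suffices to bound its quadratic form at a unit vector $s\in\Hilb$. Put
$$v=fs-T(f)s,\qquad w=gs-T(g)s,$$
$$\alpha=\db v=s\,\db f,\qquad\beta=\db w=s\,\db g.$$
The point is that $v$ is close to $\hbar\db^*\alpha$. Since $s$ is holomorphic, $\nabla^{0,1}\alpha=s\,\nabla^{0,1}\db f$ has norm at most $C|f|_2$. Hence, by \eqref{H} and \eqref{BK} respectively, both $\|v\|^2$ and $\|\hbar\db^*\alpha\|^2$ are at most $\hbar\|\alpha\|^2+C\hbar^2|f|_2^2$. Moreover $\langle v,\hbar\db^*\alpha\rangle=\hbar\|\alpha\|^2$. When we expand the square, the terms $\hbar\|\alpha\|^2$ cancel and leave
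$$\|v-\hbar\db^*\alpha\|^2\le C\hbar^2|f|_2^2.$$
Now $\langle\db^*\alpha,w\rangle=\langle\alpha,\beta\rangle$, and $\|w\|\le C\sqrt\hbar\,|g|_1$ by \eqref{H}. Therefore
\begin{equation}\label{eq-vw}
\bigl|\hbar^{-1}\langle v,w\rangle-\langle\alpha,\beta\rangle\bigr|\le C\sqrt\hbar\,|f|_2|g|_1.
\end{equation}
The number $\langle T(f)s,T(g)s\rangle+\langle v,w\rangle=\langle fs,gs\rangle$ is real, so
$$\langle i[T(f),T(g)]s,s\rangle=2\op{Im}\langle T(f)s,T(g)s\rangle=-2\op{Im}\langle v,w\rangle.$$
By \eqref{eq-bracket}, $\langle T(\{f,g\})s,s\rangle=2\op{Im}\langle\alpha,\beta\rangle$. Taking imaginary parts in \eqref{eq-vw} finishes the proof.
\end{proof}

\subsection{Dynamics}

Let $u\in\Cl^1(M)$ and $\sup_t|f_t|_2\le K$. The functions $u_t=u\circ\phi_t^{-1}$ solve $\dot u_t=\{f_t,u_t\}$. The vector fields $X_{f_t}$ have $\Cl^1$-norm at most $CK$, so Gr\"onwall's lemma gives
\begin{equation}\label{eq-lip}
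|u_t|_1\le C(u,K),\qquad t\in[0,1].
\end{equation}
We have
$$\frac{d}{dt}\,U(t)^*T(u_t)U(t)=U(t)^*\Bigl(\tfrac{i}{\hbar}[T(f_t),T(u_t)]+T(\{f_t,u_t\})\Bigr)U(t).$$
Applying Lemma \ref{lem-comm} and integrating over $[0,1]$, we obtain Egorov's theorem in the form
\begin{equation}\label{E}\tag{E}
\|T(u\circ\phi^{-1})-UT(u)U^*\|_{op}\le C(u,K)\sqrt\hbar.
\end{equation}

\section{Why dislocation yields displacement}\label{sec-main}

We pass from fidelity to the trace norm by the Fuchs--van de Graaf inequality \cite{FG}, whose proof is recalled in Section \ref{subsec-fid}: any two states satisfy
\begin{equation}\label{F}\tag{F}
\Phi(\theta,\sigma)\ge1-\tfrac12\|\theta-\sigma\|_{tr}.
\end{equation}

\subsection{Proof of Theorem \ref{thm-overlap}}

Each projector $P_{x,\hbar}$ has trace norm one, so $\|Q(g)\|_{tr}\le\|g\|_{L_1}$ for all $g$. By \eqref{eq-coh}, $T(g)=Q(Rg)$. Thus \eqref{R} gives
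$$\|Q(g)-(2\pi\hbar)^nT(g)\|_{tr}\le C\sqrt\hbar\,\|g\|_{L_1},\qquad\dim\Hilb=\int_MR\,d\mu\le C\hbar^{-n}.$$
Apply this to the probability densities $u$ and $u_1=u\circ\phi^{-1}$. Since $\|\cdot\|_{tr}\le\dim\Hilb\cdot\|\cdot\|_{op}$, estimate \eqref{E} turns into
$$\|Q(u_1)-UQ(u)U^*\|_{tr}\le C(u,K)\sqrt\hbar.$$
By the triangle inequality,
$$\|\theta-U\theta U^*\|_{tr}\le\|Q(u-u_1)\|_{tr}+C(u,K)\sqrt\hbar\le\|u-u_1\|_{L_1}+C(u,K)\sqrt\hbar.$$
As $\|u-u_1\|_{L_1}=2-2\int_M\min(u,u_1)\,d\mu$, the theorem follows from \eqref{F}. \qed

\subsection{Proof of Theorem \ref{thm-main}}

By \eqref{eq-lip}, the non-negative function $\min(u,u\circ\phi^{-1})$ has a Lipschitz constant $A=A(u,K)>0$. Let $V>0$ be a lower bound for the volume of the balls of radius $\lambda/(2A)$ in $M$, and put $a=\lambda V/4$.

Suppose that $X=\{u\ge\lambda\}$ is not displaced, and pick $y\in X\cap\phi(X)$. Then $\min(u,u\circ\phi^{-1})$ is at least $\lambda$ at $y$, hence at least $\lambda/2$ on the ball of radius $\lambda/(2A)$ about $y$. Theorem \ref{thm-overlap} gives
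$$\Phi(\theta,U\theta U^*)\ge2a-C(u,K)\sqrt\hbar>a$$
for $\hbar\le\hbar_0(u,K,\lambda)$, contrary to $a$-dislocation. So $X$ is displaced, and by \eqref{G},
$$\ell_q(F)\ge\ell_{cl}(f)-CK\hbar\ge e_M(X)-CK\hbar.$$
This proves the theorem. \qed

\begin{rem}
This section uses only \eqref{R}, \eqref{G}, \eqref{E} and \eqref{eq-lip} from Section \ref{sec-quant}. For the axiomatic quantizations of symplectic manifolds in \cite[Section 2.2]{CP}, \eqref{R} and \eqref{G} are contained in the axioms. The commutator axiom gives \eqref{E} when $u$ is of class $\Cl^3$ and the Hamiltonians are bounded in $\Cl^4$. Under those smoothness assumptions, the argument therefore covers that setting too.
\end{rem}

\section{Auxiliary proofs}\label{sec-misc}

The results of this section are not new. We include their proofs to keep the note self-contained.

\subsection{Proof of \eqref{R} and \eqref{G}}\label{subsec-peak}

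We use the peak section method of Tian \cite{Tian}. Fix $x\in M$. Choose holomorphic coordinates $z$ centered at $x$, ranging over a ball $\{|z|<3r\}$, and a holomorphic frame $\eta$ of $L$ there, such that
$$|\eta|^2=e^{-|z|^2-q},\quad d\mu=J\,dm,\qquad|q|\le C|z|^3\le\tfrac12|z|^2,\quad|J-1|\le C|z|\le\tfrac12,$$
where $dm=\prod_ji\,dz_j\wedge d\bar z_j$. To obtain them, start from a finite trivializing atlas, make an affine change of coordinates, and multiply the frame by the exponential of a holomorphic quadratic polynomial. In this way $r$ and all constants are independent of $x$.

Let $\chi$ be a smooth radial function with values in $[0,1]$, equal to $1$ for $|z|\le r$ and to $0$ for $|z|\ge2r$. Put
$$\zeta=(2\pi\hbar)^{-n/2}\chi\,\eta^k,\qquad b=\log J-kq,\qquad\zeta'=e^{-b}\zeta.$$
In terms of the Gaussian probability measure $d\gamma=(2\pi\hbar)^{-n}e^{-k|z|^2}dm$,
$$|\zeta|^2d\mu=\chi^2e^b\,d\gamma,\qquad|\zeta'-\zeta|^2d\mu=\chi^2(e^b+e^{-b}-2)\,d\gamma.$$
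We have $|e^b-1|\le|b|e^{|b|}$ and $e^b+e^{-b}-2\le b^2e^{|b|}$, where $|b|\le C(|z|+k|z|^3)$ and $e^{|b|}\le2e^{k|z|^2/2}$. By scaling, $\int|z|^pe^{k|z|^2/2}d\gamma=C(p)\hbar^{p/2}$. Hence
$$\|\zeta\|=1+\bigo(\sqrt\hbar),\qquad\|\zeta'-\zeta\|=\bigo(\sqrt\hbar),\qquad\int|z|^2|\zeta|^2d\mu=\bigo(\hbar).$$
The form $\db\zeta$ is supported in $\{|z|\ge r\}$, where it is exponentially small. So $\|\zeta-\Pi\zeta\|=\bigo(\hbar)$ by \eqref{H}, and consequently $\|\Pi\zeta'\|=1+\bigo(\sqrt\hbar)$.

Write $s\in\Hilb$ locally as $h\eta^k$. The mean value property of $h$ gives
$$\langle s,\zeta'\rangle=(2\pi\hbar)^{n/2}\int h\chi\,d\gamma=(2\pi\hbar)^{n/2}h(0)\int\chi\,d\gamma.$$
Here $|h(0)|=|s(x)|$. Maximizing the modulus over unit vectors $s$, we get $\|\Pi\zeta'\|=(2\pi\hbar)^{n/2}R(x)^{1/2}\int\chi\,d\gamma$. Since $\int\chi\,d\gamma=1+\bigo(\hbar)$, this proves \eqref{R}.

For \eqref{G}, change the sign of $f$ if necessary and choose $x$ with $f(x)=|f|_0$. Then $df(x)=0$, so $f\ge|f|_0-C|f|_2|z|^2$ on the ball. Therefore
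$$\|T(f)\|_{op}\|\zeta\|^2\ge\langle f\Pi\zeta,\Pi\zeta\rangle\ge\langle f\zeta,\zeta\rangle-C\hbar|f|_0\ge|f|_0\|\zeta\|^2-C\hbar|f|_2.$$
Dividing by $\|\zeta\|^2\ge1/2$ gives \eqref{G}. \qed

\subsection{Proof of \eqref{F}}\label{subsec-fid}

The argument is that of Powers and St\o rmer \cite{PS}. Put $D=\sqrt\theta-\sqrt\sigma$ and $S=\sqrt\theta+\sqrt\sigma$, so that $\theta-\sigma=\frac12(DS+SD)$ and $S\ge\pm D$. Take an orthonormal basis $(\xi_j)$ with $D\xi_j=d_j\xi_j$. Then
$$\|\theta-\sigma\|_{tr}\ge\sum_j|\langle(\theta-\sigma)\xi_j,\xi_j\rangle|=\sum_j|d_j|\langle S\xi_j,\xi_j\rangle\ge\sum_jd_j^2.$$
The last sum equals $2-2\op{trace}(\sqrt\theta\sqrt\sigma)$, which is at least $2-2\Phi(\theta,\sigma)$. \qed

\end{document}
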